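\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newcommand{\ord}{{\rm ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\parindent0pt

\title{\bf Counting simple quiver representations near $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} All Taylor coefficients at $q=1$ of the series counting absolutely simple representations of a quiver are shown to be rational functions with explicit denominators. For multiple loop quivers, this proves a conjecture of Mozgovoy and Reineke. As an application, the asymptotic behaviour of each Taylor coefficient of the counting polynomials of these quivers is determined.
\end{abstract}

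\section{Introduction}\label{introduction}

If the points of a variety over finite fields are counted by a polynomial in $q$, then the value of this polynomial at $q=1$ is the Euler characteristic of the variety. For moduli of simple representations of quivers this value is zero in all but trivial cases, and the information lies in the higher terms of the expansion in powers of $q-1$.\\[2ex]
The existence of the counting polynomials for these moduli is proved in \cite{R1}. Their linear terms are computed by torus localization in \cite{R2}; they count primitive cycles in the quiver. Mozgovoy and Reineke \cite{MR} assemble the polynomials into a plethystic generating series
$$f=f_0+f_1\cdot(q-1)+f_2\cdot(q-1)^2+\ldots,$$
characterize $f$ by a recursion, and deduce that $f_0=1-mt$ for the quiver with one vertex and $m$ loops. On the basis of computer experiments, they conjecture \cite[Remark 6.5]{MR} that for this quiver
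$$f_1=\binom{m}{2}\frac{t(t-1)}{(1-mt)^2},$$
and more generally that $(1-mt)^{3n-1}f_n$ is a polynomial in $m$ and $t$ of degree $3n-1$ in $t$. (The same remark contains a separate positivity conjecture, which is not the subject of this paper.)\\[2ex]
We prove this conjecture and extend it to arbitrary quivers. The results are stated in section \ref{series}. Theorem \ref{general} says that $f_n$ is always a rational function, whose denominator is the $(3n-1)$-st power of a determinant attached to the quiver and whose numerator depends polynomially on the numbers of arrows. Theorem \ref{loops} gives the degree and the leading coefficient of the numerator for loop quivers. Theorem \ref{asymptotics} gives the asymptotics of each fixed Taylor coefficient of the counting polynomials as the dimension grows.\\[2ex]
In section \ref{equation}, the recursion of \cite{MR} is converted into a linear differential equation of infinite order. Solving it term by term shows that the $f_n$ are rational, but produces apparent poles which are too many and of too high order. The two cancellations which remove them are established in section \ref{poles}. Loop quivers are treated in section \ref{loopsection}.\\[2ex]
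The constants in the asymptotic formula also occur in the enumeration of strongly connected directed graphs of fixed excess, see \cite{Wr} and \cite{DPRRW}. We use two classical devices from that subject, due to Robinson \cite{Ro} and Wright \cite{Wr}. A related connection, between connected graphs and derivatives of Kac polynomials at $q=1$, was found by Helleloid and Rodriguez Villegas \cite{HRV}; there the dimension vector is fixed and the number of arrows grows.

\section{The counting series}\label{series}

Let $Q$ be a finite quiver with vertices $1,\ldots,r$ and with $a_{ij}$ arrows from $i$ to $j$. Loops and oriented cycles are allowed. We write $A=(a_{ij})$ and $X={\rm diag}(x_1,\ldots,x_r)$, and we put
$$\Delta=\det(1-XA).$$
For $0\not=d\in{\bf N}^r$, let $P_d(q)\in{\bf Z}[q]$ be the polynomial counting isomorphism classes of absolutely simple representations of $Q$ of dimension vector $d$ over ${\bf F}_q$, see \cite{R1}. The coefficient of $x^d=x_1^{d_1}\cdots x_r^{d_r}$ in a series $g$ is denoted by $[x^d]g$.\\[1ex]
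The plethystic exponential and its inverse are given by
$${\rm Exp}(g)=\exp\sum_{k\geq1}\frac{g(q^k,x_1^k,\ldots,x_r^k)}{k},\qquad
{\rm Log}(g)=\sum_{k\geq1}\frac{\mu(k)}{k}\log g(q^k,x_1^k,\ldots,x_r^k).$$
The series to be studied is
$$f={\rm Exp}\left(\frac{\sum_{d\not=0}P_d(q)x^d-\sum_ix_i}{1-q}\right).$$
For an integer $\nu$, define
$$p_\nu(x)=\prod_{j=0}^{\nu-1}(1-q^jx)^{-1}\;\mbox{ if }\nu\geq0,\qquad
p_\nu(x)=\prod_{j=1}^{-\nu}(1-q^{-j}x)\;\mbox{ if }\nu<0.$$
This is the series $p(\nu-1;x)$ of \cite{MR}. For $d\in{\bf N}^r$, put
$$\nu_i(d)=1-d_i+\sum_ja_{ij}d_j.$$
The following theorem is our only further input from representation theory.

\begin{theorem}\cite[Theorem 6.1]{MR}\label{mr} The coefficients of $f$ have no pole at $q=1$, and for all $d\not=0$ we have
$$[x^d]\Big(f\cdot\prod_{i=1}^rp_{\nu_i(d)}(x_i)\Big)=0.$$
\end{theorem}

We put $h=q-1$ throughout, and expand
$$f=\sum_{n\geq0}f_nh^n,\qquad f_n\in{\bf Q}[[x_1,\ldots,x_r]].$$

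\begin{theorem}\label{general} We have $f_0=\Delta$. For every $n\geq1$, there exists a polynomial $W_n$ with rational coefficients in the $a_{ij}$ and the $x_i$, depending only on $n$ and $r$, such that
$$f_n=\frac{W_n}{\Delta^{3n-1}}$$
for all quivers with $r$ vertices. Its degree in each $x_i$ is at most $3n$.
\end{theorem}

The first assertion is not new. Since $\Delta$ is the product of the factors $1-x^{\dim\omega}$ over the classes of primitive cycles $\omega$ in $Q$, it is equivalent to the formula for the linear term in \cite{R2}.\\[1ex]
For the $m$-loop quiver we write $t$ for $x_1$, so that $\Delta=1-mt$. The next theorem completes the proof of the conjecture.

\begin{theorem}\label{loops} For the $m$-loop quiver, we have $W_1=\binom m2t(t-1)$. For every $n\geq1$, the polynomial $W_n\in{\bf Q}[m,t]$ has degree exactly $3n-1$ in $t$, with leading coefficient
$$\frac{m^{2n-1}(m-1)}{(n+1)!}\prod_{k=1}^{n-1}(km+1).$$
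\end{theorem}

Call a quiver cubic if all its vertices have valency three, a loop being counted twice. For $n\geq1$, define
$$s_n=\sum_K\frac1{|{\rm Aut}(K)|},$$
where $K$ ranges over the isomorphism classes of strongly connected cubic quivers with $2n$ vertices, and automorphisms act on vertices and arrows. We have $s_n>0$, as is seen by doubling every second arrow in an oriented cycle of length $2n$.

\begin{theorem}\label{asymptotics} Fix $m\geq2$ and $n\geq1$. For the $m$-loop quiver, the coefficient of $(q-1)^{n+1}$ in $P_d(q)$ equals
$$\frac{s_n}{(3n-1)!}\left(\frac{(m-1)^2}{m}\right)^nd^{3n-1}m^d\cdot\big(1+O(d^{-1})\big)$$
as $d\rightarrow\infty$.
\end{theorem}

\section{A differential equation}\label{equation}

We first describe how $p_\nu$ depends on $\nu$.

\begin{lemma}\label{symbol} There is a series $E(\nu,u)\in{\bf Q}[\nu,u][[h]]$ with the following properties:
\begin{enumerate}
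\item For all integers $\nu$, we have $p_\nu(x)=(1-x)^{-\nu}E(\nu,\frac{x}{1-x})$.
\item We have $E(1,u)=1$ and $\log E=\sum_{n\geq1}L_n(\nu,u)h^n$, where $L_n$ has degree at most $n+1$ in $\nu$, and $L_1=\binom\nu2u$.
\item For $l\geq 1$, the coefficient of $u^l$ in $E$ is divisible by $\nu(\nu+1)\cdots(\nu+l-1)$.
\end{enumerate}
\end{lemma}

\proof We have $q^\nu-1=\sum_{l\geq1}\binom\nu lh^l$. Thus the coefficient of $h^n$ in $(q^\nu-1)^k$ is a polynomial in $\nu$ of degree at most $n$, and it is zero for $n<k$. Define $\sigma_k\in h^k{\bf Q}[\nu][[h]]$ by
$$\sigma_k(0)=0,\qquad\sigma_k(\nu+1)-\sigma_k(\nu)=(q^\nu-1)^k,$$
and put $E=\exp\sum_{k\geq1}\sigma_k(\nu)u^k/k$. The claims on $L_n$ follow, and we have
\begin{equation}\label{shift}E(0,u)=1,\qquad E(\nu+1,u)=\frac{E(\nu,u)}{1-(q^\nu-1)u}.\end{equation}
In particular, $E(1,u)=1$. For $u=x/(1-x)$, the denominator in (\ref{shift}) equals $(1-q^\nu x)/(1-x)$. Hence $(1-x)^\nu p_\nu(x)$ obeys the same recursion for all integers $\nu$, which proves the first property.\\[1ex]
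For $k\geq0$, formula (\ref{shift}) shows that $E(-k,u)$ is a polynomial in $u$ of degree at most $k$. So the coefficient of $u^l$ vanishes at $\nu=0,-1,\ldots,-(l-1)$.\hb

We now regard the $a_{ij}$ as indeterminates, unless a particular quiver is mentioned. In the ring ${\bf Q}[a][[x]]$, define
$$u_i=\frac{x_i}{1-x_i},\qquad z_j=x_j\prod_i(1-x_i)^{a_{ij}-\delta_{ij}}.$$
The $z_j$ form a system of formal coordinates. We put $\partial_i=\partial/\partial x_i$ and introduce the commuting operators
$$\theta_j=z_j\frac{\partial}{\partial z_j},\qquad N_i=1-\theta_i+\sum_ja_{ij}\theta_j.$$
Thus $N_iz^d=\nu_i(d)z^d$, and in particular $N_i1=1$. From
\begin{equation}\label{jacobi}x_i\partial_i\log z_j=\frac{\delta_{ij}-x_ia_{ij}}{1-x_i}\end{equation}
and the chain rule, we obtain
\begin{equation}\label{chain}x_i(1-x_i)\partial_i=\theta_i-x_i\sum_ja_{ij}\theta_j,\end{equation}
that is,
\begin{equation}\label{theta}\theta_j=\sum_k\big((1-XA)^{-1}\big)_{jk}\,x_k(1-x_k)\partial_k.\end{equation}
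In particular, the $N_i$ act on rational functions in the $a_{ij}$ and the $x_i$.\\[1ex]
Let $G$ be a power series in $h$ whose coefficients are polynomials in $\nu_1,\ldots,\nu_r$ and $u_1,\ldots,u_r$. We denote by $\widehat G$ the operator obtained by replacing each monomial $\nu^\alpha u^\beta$ by
$$\psi\mapsto N^\alpha(u^\beta\psi).$$
So multiplication always precedes differentiation. We apply this to
$${\cal E}(\nu,u)=\prod_{i=1}^rE(\nu_i,u_i).$$
Since $\widehat{\cal E}$ is the identity modulo $h$, the equation
\begin{equation}\label{main}\widehat{\cal E}\varphi=1\end{equation}
has a unique solution $\varphi=\sum_n\varphi_nh^n$ with $\varphi_n\in{\bf Q}[a][[x]]$. We have $\varphi_0=1$, and all $\varphi_n$ are rational functions by (\ref{theta}).

\begin{proposition}\label{solution} If the $a_{ij}$ are specialized to the numbers of arrows in $Q$, then $f=\Delta\varphi$.
\end{proposition}

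\proof We use multivariable Lagrange inversion in Jacobi's form (see \cite{Ge}): for a power series $\psi$, the coefficient $[z^d]\psi$ is the constant term, with respect to $x$, of
$$\psi\cdot z^{-d}\cdot\det(x_i\partial_i\log z_j).$$
By (\ref{jacobi}), the determinant equals $\Delta/\prod_i(1-x_i)$. Moreover, we have $z^d=x^d\prod_i(1-x_i)^{\nu_i(d)-1}$. Therefore
$$[z^d]\psi=[x^d]\Big(\psi\,\Delta\prod_i(1-x_i)^{-\nu_i(d)}\Big).$$
Together with Lemma \ref{symbol}, this gives
$$[z^d]\,\widehat{\cal E}(f/\Delta)=[z^d]\big({\cal E}(\nu(d),u)\,f/\Delta\big)=[x^d]\Big(f\prod_ip_{\nu_i(d)}(x_i)\Big).$$
The right hand side is $1$ for $d=0$, and vanishes otherwise by Theorem \ref{mr}. So $f/\Delta$ solves the specialization of (\ref{main}), whose solution is again unique.\hb

\section{Cancellation of poles}\label{poles}

The factors $u_i$ in $\widehat{\cal E}$ have poles along $x_i=1$. We first show that the solution does not inherit them. Let $R={\bf Q}[a,x][\Delta^{-1}]$.

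\begin{lemma}\label{regular} All $\varphi_n$ belong to $R$.
\end{lemma}

\proof For $l\in{\bf N}^r$, let $R_l=\prod_i(1-x_i)^{-l_i}R$. By (\ref{theta}), each $\theta_j$ is a derivation of $R$ such that $\theta_jx_i\in(1-x_i)R$ for all $i$. Hence it preserves every $R_l$. By (\ref{chain}), we have
\begin{equation}\label{ny}N_i=1+(1-x_i)Y_i,\qquad Y_i=\sum_ja_{ij}\theta_j-x_i\partial_i.\end{equation}
The derivation $Y_i$ preserves $R_l$ whenever $l_i=0$, and it satisfies
$$Y_i(1-x_i)\equiv x_i\equiv1\pmod{(1-x_i)R}.$$
For any function $g$ and any $k\geq1$, formula (\ref{ny}) gives
$$(N_i+k-1)\frac{g}{(1-x_i)^k}=k\,\frac{(1-Y_i(1-x_i))\,g}{(1-x_i)^k}+\frac{Y_ig}{(1-x_i)^{k-1}}.$$
It follows that, for $l_i\geq1$, the operator $N_i+l_i-1$ maps $R_l$ into $R_{l'}$, where $l'$ is obtained from $l$ by lowering $l_i$ by one. Consequently, the operator
$$\prod_iN_i(N_i+1)\cdots(N_i+l_i-1)$$
maps $u^lR\subset R_l$ into $R$. By the third property in Lemma \ref{symbol}, the coefficient of every power of $h$ in $\widehat{\cal E}$ therefore preserves $R$. The claim follows from (\ref{main}) by induction on $n$.\hb

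We turn to the poles along $\Delta=0$. An application of $N_i$ can raise the order of such a pole by two, and the coefficient of $h^n$ in ${\cal E}$ has degree $2n$ in the $\nu_i$. This gives the bound $4n$ for $\varphi_n$, whereas we need $3n$. The improvement comes from splitting off an operator with constant coefficients which fixes the right hand side of (\ref{main}). The following lemma is formulated so that it can be used again in the next section.

\begin{lemma}\label{order} Let $F\supset{\bf C}$ be a field with a discrete valuation $\ord$ which is trivial on ${\bf C}$, and let $c\in{\bf C}$. Assume the following data to be given:
\begin{itemize}
\item commuting ${\bf C}$-linear operators $N_1,\ldots,N_r$ on $F$ which lower the order by at most two and satisfy $N_i1=c$;
\item elements $u_i\in F$ and $\overline u_i\in{\bf C}$ such that $v_i=u_i-\overline u_i$ has positive order;
\item a series $E=\exp\sum_{n\geq1}L_nh^n$ with $L_n\in{\bf C}[\nu,u]$, such that $E(c,u)=1$, the degree of $L_n$ in $\nu$ is at most $n+1$, and the coefficient of $\nu^2$ in $L_1$ is $u/2$.
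\end{itemize}
Form $\widehat{\cal E}$ from these data as in section \ref{equation}, and let $\varphi\in F[[h]]$ solve $\widehat{\cal E}\varphi=1$. Then $\ord\,\varphi_n\geq-3n$ for all $n$. If $r=1$, then moreover
\begin{equation}\label{leading}\ord\Big(\sum_{k=0}^n\frac{1}{2^kk!}\,N^{2k}(v^k\varphi_{n-k})\Big)>-3n\qquad\mbox{for all }n\geq1.\end{equation}
\end{lemma}

\proof Write ${\cal E}(\nu,u)={\cal E}(\nu,\overline u)\,G(\nu,u)$. Since the $N_i$ commute and are applied last, we have
$$\widehat{\cal E}={\cal E}(N,\overline u)\circ\widehat G.$$
The first factor is invertible, and it fixes $1$ because $E(c,u)=1$. Thus $\widehat G\varphi=1$.\\[1ex]
Consider $G$ as a series in the variables $\nu_i$, $v_i$ and $h$. Give weight $2$ to each $\nu_i$ and weight $-1$ to each $v_i$. The operator attached to a monomial of weight $w$ lowers the order by at most $w$. The coefficient of $h^n$ in $\log G$ is
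$$\sum_i\big(L_n(\nu_i,\overline u_i+v_i)-L_n(\nu_i,\overline u_i)\big).$$
Each of its monomials is divisible by some $v_i$, and so has weight at most
$$2(n+1)-1\leq3n.$$
Weight $3n$ occurs only for $n=1$, in the terms $\nu_i^2v_i/2$. Hence the coefficient $G_k$ of $h^k$ in $G$ has weight at most $3k$, and its part of weight $3k$ is $(\sum_i\nu_i^2v_i/2)^k/k!$. Both claims now follow by induction from $\varphi_0=1$ and
$$\sum_{k=0}^n\widehat G_k\varphi_{n-k}=0\qquad(n\geq1),$$
in which $\widehat G_0$ is the identity.\hb

We can now prove Theorem \ref{general}.\\[1ex]
\proof By Proposition \ref{solution}, we have $f_n=\Delta\varphi_n$. So we have to show that $W_n=\Delta^{3n}\varphi_n$ is a polynomial of degree at most $3n$ in each $x_i$.\\[1ex]
By Lemma \ref{regular}, the poles of $\varphi_n$ lie on the hypersurface $\Delta=0$ in the affine space with coordinates $a_{ij}$, $x_i$. The polynomial $\Delta$ has degree at most one in each variable, so it has no multiple factors. It is not divisible by $1-x_i$, since it equals $1$ for $A=0$.\\[1ex]
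Let $P$ be a general point of an irreducible component of the hypersurface. Then $\Delta$ vanishes to order one at $P$, and the $u_i$ are regular at $P$. Let $\ord$ be the valuation of ${\bf C}(a,x)$ given by the order of vanishing at $P$. Each $\partial_i$ lowers this order by at most one, so each $N_i$ lowers it by at most two, by (\ref{theta}). By Lemma \ref{symbol}, we can apply Lemma \ref{order} with $c=1$ and $\overline u_i=u_i(P)$, and obtain $\ord\,\varphi_n\geq-3n$. Since $P$ is general, $\ord\,\varphi_n$ is the order of $\varphi_n$ along the component. Thus $W_n$ has no poles, and is a polynomial.\\[1ex]
Define the degree in $x_i$ of a rational function as the degree of the numerator minus that of the denominator. The variable $x_i$ occurs only in the $i$-th row of $1-XA$, and $\Delta$ has degree one in it. By Cramer's rule, the entry $((1-XA)^{-1})_{jk}$ has degree at most $0$ in $x_i$, and degree at most $-1$ if $k=i$. By (\ref{theta}), the $\theta_j$ therefore do not raise the degree in $x_i$. Neither does multiplication by any $u_k$. So $\varphi_n$ has degree at most $0$, and $W_n$ has degree at most $3n$.\hb

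\section{Loop quivers}\label{loopsection}

For the $m$-loop quiver, we have
$$u=\frac t{1-t},\qquad\theta=\frac{t(1-t)}{\Delta}\frac{\partial}{\partial t},\qquad N=1+(m-1)\theta.$$
We begin with the proof of Theorem \ref{loops}, which rests on the behaviour of equation (\ref{main}) at $t=\infty$.\\[1ex]
\proof By Lemma \ref{symbol}, we have $\varphi_1=-\frac12(N-1)Nu$. From $\theta u=u/\Delta$ we get $Nu=mt/\Delta$, and thus
$$\varphi_1=-\frac{m-1}2\,\theta\Big(\frac{mt}{\Delta}\Big)=\binom m2\frac{t(t-1)}{\Delta^3}.$$
This is the formula for $W_1$.\\[1ex]
The function $w=1+u=1/(1-t)$ is a local parameter at $t=\infty$. By the degree bound of the previous section, all $\varphi_n$ lie in ${\bf Q}(m)[[w]]$. We have
$$\theta w=\frac{tw}{1-mt}=-\frac wm+O(w^2).$$
So $N$ acts on ${\bf Q}(m)[[w]]/(w^2)$ by $N1=1$ and $Nw=w/m$. For integers $\nu\geq0$, formula (\ref{shift}) gives
$$E(\nu,w-1)=\prod_{j=0}^{\nu-1}\frac{q^{-j}}{1-(1-q^{-j})w}
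=q^{-\binom\nu2}\left(1+\Big(\nu-\frac{1-q^{-\nu}}{1-q^{-1}}\Big)w+O(w^2)\right).$$
The coefficient of each power of $h$ is polynomial in $\nu$, so this expansion holds identically in $\nu$.\\[1ex]
Write $\varphi=c_0+c_1w+O(w^2)$. The constant term of (\ref{main}) is computed with $\nu=1$, and yields $c_0=1$. The coefficient of $w$ is computed with $\nu=1/m$, and yields
$$c_1=\frac{1-q^{-1/m}}{1-q^{-1}}-\frac1m=\frac{q-q^{1-1/m}}{h}-\frac1m=-\sum_{n\geq1}\binom{1-1/m}{n+1}h^n.$$
For $n\geq1$, we conclude that
$$\varphi_n=\binom{1-1/m}{n+1}t^{-1}+O(t^{-2}).$$
Hence $W_n=\Delta^{3n}\varphi_n$ has degree $3n-1$ and leading coefficient
$$(-m)^{3n}\binom{1-1/m}{n+1}=\frac{m^{2n-1}(m-1)}{(n+1)!}\prod_{k=1}^{n-1}(km+1),$$
as claimed.\hb

Next we consider the point $t=1/m$. Define rational numbers $b_n$ by $b_0=1$ and
\begin{equation}\label{bn}\sum_{k=0}^n\frac{(-1)^k}{2^kk!}\,b_{n-k}\prod_{l=0}^{2k-1}(4k-3n-2l)=0\qquad(n\geq1).\end{equation}

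\begin{lemma}\label{universal} In Lemma \ref{order}, let $r=1$ and $F={\bf C}((\delta))$. Assume that
$$N=c-\big(\kappa\delta^{-1}+O(1)\big)\frac{\partial}{\partial\delta},\qquad v=-\kappa^{-1}\delta+O(\delta^2)$$
for a constant $\kappa\not=0$. Then $\varphi_n=\kappa^nb_n\delta^{-3n}+O(\delta^{-3n+1})$.
\end{lemma}

\proof Let $\beta_n$ be the coefficient of $\delta^{-3n}$ in $\varphi_n$. The coefficient of $\delta^{-3n}$ in $N^{2k}(v^k\varphi_{n-k})$ is
$$(-\kappa)^k\beta_{n-k}\prod_{l=0}^{2k-1}(4k-3n-2l).$$
So (\ref{leading}) says that the numbers $\kappa^{-n}\beta_n$ satisfy (\ref{bn}).\hb

To identify the $b_n$, we apply this lemma to a second equation, whose solution counts quivers instead of representations.

\begin{proposition}\label{cubic} We have $\sum_{n\geq0}b_nT^n=\exp\big(-\sum_{n\geq1}s_nT^n\big)$.
\end{proposition}

\proof For a quiver $K$ with vertex set $K_0$ and arrow set $K_1$, call $|K_1|-|K_0|$ its excess. For $n\geq0$, let
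$$S_n(y)=\sum_K\frac{y^{|K_0|}}{|{\rm Aut}(K)|},$$
summed over the isomorphism classes of strongly connected quivers of excess $n$. The only other strongly connected quiver is a single vertex without arrows, of excess $-1$. So the series of all strongly connected quivers, with $h$ marking the excess, is
$$S=y/h+\sum_{n\geq0}S_nh^n.$$
We use Robinson's inclusion--exclusion \cite{Ro}. A non-empty quiver has at least one strong component which no arrow leaves. Hence the sum of $(-1)^{|I|}$ over all sets $I$ of such components is zero. Sum this identity over all quivers with $d\geq1$ vertices, with weights $h^{|K_1|-|K_0|}/|{\rm Aut}(K)|$. The components in $I$ contribute $\exp(-S)$. Each remaining vertex may send any number of arrows to each of the $d$ vertices, and contributes $ye^{hd}/h$. Thus
$$[y^d]\Big(\exp(-S)\exp(ye^{hd}/h)\Big)=0\qquad(d\geq1).$$
Put $z=ye^{-y}$, so that $[z^d]g=[y^d]\big(g\cdot(1-y)e^{dy}\big)$ for every power series $g$. As in Proposition \ref{solution}, the above identity says that
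$$\psi=\frac{1}{1-y}\exp\Big(-\sum_{n\geq0}S_nh^n\Big)$$
solves the equation $\widehat{\cal E}\psi=1$ formed from the data
$$N=z\frac{\partial}{\partial z}=\frac y{1-y}\frac{\partial}{\partial y},\qquad u=y,\qquad E=\exp\Big(u\,\frac{e^{h\nu}-1-h\nu}{h}\Big).$$
These satisfy the hypotheses of Lemmas \ref{order} and \ref{universal} with $\delta=1-y$, $c=0$, $\overline u=1$ and $\kappa=1$. Therefore $\psi_n=b_n\delta^{-3n}+O(\delta^{-3n+1})$.\\[1ex]
On the other hand, the strongly connected quivers of excess zero are the oriented cycles. So $S_0=-\log(1-y)$, and $\psi=\exp(-\sum_{n\geq1}S_nh^n)$. For $n\geq1$ we use Wright's reduction \cite{Wr}: a strongly connected quiver of excess $n$ arises, by subdividing arrows, from a unique one in which all valencies are at least three. This gives
$$S_n=\sum_K\frac{y^{|K_0|}}{|{\rm Aut}(K)|\,(1-y)^{|K_1|}},$$
where $K$ now ranges over the quivers of the latter kind. They satisfy $2|K_1|\geq3|K_0|$, that is, $|K_1|\leq3n$, with equality precisely for cubic $K$. Hence the sum is finite, and $S_n=s_n\delta^{-3n}+O(\delta^{-3n+1})$. Comparing the coefficients of $h^n\delta^{-3n}$ in the two expressions for $\psi$ proves the claim.\hb

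It remains to prove Theorem \ref{asymptotics}.\\[1ex]
\proof Fix $m\geq2$, and put $\delta=1-mt$ and $\kappa=(m-1)^2/m$. At $t=1/m$, the operators of the loop quiver satisfy
$$N=1-\big(\kappa\delta^{-1}+O(1)\big)\frac{\partial}{\partial\delta},\qquad u-\frac1{m-1}=-\kappa^{-1}\delta+O(\delta^2).$$
Write $-\log f=-\log\Delta-\log\varphi=\sum_n\lambda_n(t)h^n$. For $n\geq1$, we have $\lambda_n\in{\bf Q}[t,\delta^{-1}]$ by Lemma \ref{regular}, and
$$\lambda_n=s_n\kappa^n\delta^{-3n}+O(\delta^{-3n+1})$$
by Lemma \ref{universal} and Proposition \ref{cubic}. Expanding in partial fractions, we find
$$[t^d]\lambda_n=\frac{s_n\kappa^n}{(3n-1)!}\,d^{3n-1}m^d\big(1+O(d^{-1})\big).$$
By the definition of $f$, we have
\begin{equation}\label{log}\frac{\sum_dP_d(q)t^d-t}{q-1}=-{\rm Log}(f)=\sum_{k\geq1}\frac{\mu(k)}k\sum_{j\geq0}\lambda_j(t^k)(q^k-1)^j.\end{equation}
Take the coefficient of $h^nt^d$. The term $k=1$ contributes $[t^d]\lambda_n$. The other terms contribute only if $k$ divides $d$ and $j\leq n$, so their sum is bounded by a polynomial in $d$ times $m^{d/2}$.\hb

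\section{Comments}

Equation (\ref{main}) determines each $f_n$ by finitely many differentiations. We close with some explicit formulas obtained in this way.\\[2ex]
\example For an arbitrary quiver, put $B=A(1-XA)^{-1}$. By (\ref{theta}), we have
$$\sum_ja_{ij}\theta_j=\sum_jB_{ij}\,x_j(1-x_j)\partial_j.$$
Formula (\ref{ny}) then gives $N_iu_i=x_iB_{ii}$. Since $\partial_jB_{ii}=B_{ij}B_{ji}$ and $\varphi_1=-\frac12\sum_i(N_i-1)N_iu_i$, we find
$$f_1=-\frac\Delta2\sum_ix_i(1-x_i)\Big((1-2x_i)B_{ii}^2-B_{ii}+\sum_jx_j(1-x_j)B_{ij}^2B_{ji}\Big).$$
This determines the quadratic terms of all counting polynomials of all quivers.\\[2ex]
\example For the $m$-loop quiver, Theorem \ref{loops} and formula (\ref{log}) show that the coefficient of $(q-1)^2$ in $P_d(q)$ is
$$\frac{m-1}4\sum_{e|d}\mu\Big(\frac de\Big)\,e\,\big((m-1)e+m+1\big)\,m^{e-1}.$$
For $d=1$ this equals $\binom m2$, in accordance with $P_1(q)=q^m$. For $d=2$ it equals $\binom m2(3m-2)$.\\[2ex]
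\example The recursion (\ref{bn}) gives
$$b_1=-\frac12,\quad b_2=-2,\quad b_3=-\frac{175}8,\qquad\mbox{hence}\qquad s_1=\frac12,\quad s_2=\frac{17}8,\quad s_3=\frac{275}{12}.$$
For the quiver with two loops, Theorem \ref{mr} yields $f_2=-6t^2-48t^3-250t^4+\ldots$. By Theorem \ref{loops}, the numerator $W_2$ has degree $5$ and leading coefficient $4$. These data determine the whole series:
$$f_2=\frac{2t^2(t-1)(2t^2-3t+3)}{(1-2t)^5}.$$
At $t=1/2$, the numerator takes the value $-1/2=\kappa^2b_2$, as Lemma \ref{universal} requires.

\end{document}
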